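# Symmetry bounds for distributions with given Jacobi symbol, beyond maximal class

Claude

*Autonomous unpublished manuscript*

**Abstract.** Doubrov and Zelenko bounded the symmetry algebra of a distribution with given Jacobi symbol by a prolongation algebra, which is finite-dimensional only in maximal class. We compute its dimension for every symbol of finite type. In odd rank we extend the bound to non-maximal class, with an explicit error term depending on the corank c of generic abnormal extremals. This proves a conjecture of Day, Doubrov and Zelenko for c ≤ n/15, where n is the dimension of the manifold. For arbitrary corank we show that symmetries are determined by jets of order linear in n.

## 1. Introduction

### Setting

We recall the construction of [1]. Let D be a smooth distribution of rank r on an n-manifold M, and let sym_q(D) be its algebra of germs of infinitesimal symmetries at q. Let σ be the symplectic form on T\*M and π the projection to M. The *degeneracy locus* is the set of nonzero λ ∈ D^⊥ at which σ|D^⊥ is degenerate.

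One works on a smooth open part W of this locus on which 𝒞 = ker(σ|W) is a line field. For odd r, W is open in D^⊥. On W put 𝒱 = ker dπ and 𝒥 = (dπ)⁻¹D. Repeated brackets with 𝒞 generate from 𝒥 a distribution 𝒴. Its codimension c ≥ 1 is the *corank*, and *maximal class* means c = 1.

Near a generic point, let Z be the symplectic leaf space of 𝒞, and let γ be a leaf with parameter t. The images of 𝒱, 𝒥, 𝒴 in T_γZ are subspaces V(t) ⊂ J(t) ⊂ Y, with Y independent of t. The skew complement K = Y^∠ has dimension c and lies in every V(t).

The osculating spaces of J(t) and their skew complements form a curve of flags Jⁱ(t) in X = Y/K. For odd r one has V = J^∠, J⁰ = J/K and J¹ = V/K. The velocity of this curve is an element δ ∈ 𝔰𝔭(gr X) of degree −1, the *Jacobi symbol*.

The symbol is a sum of Jordan chains, called *rows*. Row a has a top weight s_a. It pairs nondegenerately with one row ā and is orthogonal to the others. Its dimension is l_a + 1, where l_a = s_a + s_ā. We need two kinds of blocks:

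- δ_{s,l} consists of two dual rows with integer top weights s and l − s, where 1 ≤ l − s ≤ s.
- τ_m is one self-dual row with top weight m ∈ {1/2, 3/2, …}.

We say that δ is *of finite type* if it is a sum of such blocks, contains at most one τ_m, and is not τ_{1/2} alone. Let n(δ) be 2, plus l + 2 for each block δ_{s,l}, plus m + 3/2 for a block τ_m. Counting dimensions gives n = n(δ) + c − 1.

Let 𝔲(δ) be the Tanaka prolongation of the Heisenberg algebra of X together with the largest graded subalgebra of 𝔠𝔰𝔭(X) whose negative part is ℝδ.

### Previous results

**Theorem (Doubrov–Zelenko [1, §§5–6]).** If D is of maximal class and has constant Jacobi symbol δ of finite type, then it has a canonical frame and dim sym_q(D) ≤ dim 𝔲(δ). Equality holds exactly for the symplectically flat model.

For c > 1 the corresponding algebra in [1] is infinite-dimensional, so it gives no bound. Under additional hypotheses on δ, the algebra 𝔲(δ) is described in [1, §§7–8] by equations of secant varieties. Its dimension was known in the following cases.

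- For τ_{3/2} and δ_{1,2} it is G₂ and 𝔰𝔬(3,4), respectively.
- For the other symbols τ_m and δ_{s,2s} of finite type it has no positive part [1, 2].
- For δ_{n−5,n−4} with n ≥ 7 it has dimension F_{n−1} + n + 2 [3]. Here F₁ = F₂ = 1 are the first Fibonacci numbers. We call this flat model the *Fibonacci model*.

For bracket-generating rank 2 distributions with 5-dimensional cube, maximal class is automatic at generic points [4]. In rank 3 it is not. Day, Doubrov and Zelenko [5] found a (3,6,8) distribution with c = 2 and 29 symmetries, against 23 for the Fibonacci model. They conjecture that for n > 8 the maximal symmetry dimension of rank 3 distributions with 6-dimensional square is attained in maximal class. Their evidence consists of experiments for n = 9 and 10.

Doubrov and Zelenko [6] obtained canonical frames and finite-dimensionality for analytic distributions that are controllable by regular abnormal extremals. Their finiteness criterion gives no explicit estimate.

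### New results

Put m_ab = ⌈s_a + s_b⌉ for a ≠ b, and m_aa = 2⌈s_a⌉. For a tuple d = (d_a) of nonnegative integers indexed by the rows, define

$$N_a(d)=l_a+m_{aa}-\sum_b m_{ab}d_b,\qquad T(\delta)=\sum_d\ \prod_{a:\,d_a>0}\binom{N_a(d)+d_a}{d_a}.$$

A factor with N_a(d) < 0 is read as zero, so the sum is finite.

**Theorem 1.** Let δ be of finite type and different from τ_{3/2} and δ_{1,2}.

(a) dim 𝔲(δ) = T(δ) + 4.

(b) If n = n(δ) ≥ 7, then dim 𝔲(δ) ≤ F_{n−1} + n + 2, with equality only for δ_{n−5,n−4}.

The main result removes the hypothesis of maximal class.

**Theorem 2.** Let D be bracket generating and of odd rank. Suppose that near some λ₀ ∈ W over q, the corank c and the Jacobi symbol δ are constant, and δ is of finite type. Then

$$\dim\operatorname{sym}_q(D)\le T(\delta)+\binom{2n}{c}\binom{3c+1}{c}.$$

**Corollary 3.** Consider distributions as in Theorem 2.

(a) If c ≤ n/15, then dim sym_q(D) ≤ F_{n−1} + n + 2. Equality holds only for the Fibonacci model.

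(b) For each fixed c, the largest value of dim sym_q(D) is F_{n−c} + O(n^c) as n → ∞.

The last theorem makes no assumption on the Jacobi symbol and allows 𝒞 to have higher rank. Call λ₀ *regular* if the following hold near it.

- The degeneracy locus is a submanifold W of codimension at most 1 in D^⊥, and π: W → M is a submersion.
- 𝒞 = ker(σ|W) has constant positive rank. If this rank exceeds 1, the bracket map 𝒞 → Hom(𝒱, TW/(𝒱 + 𝒞)) is injective.
- In codimension 1, the second fundamental form of the fibres of W is either nonzero at λ₀ or identically zero.

**Theorem 4.** Suppose 𝒱 + 𝒞 is bracket generating at a regular point λ₀ over q. Put k = ⌊n/2⌋ if W is open in D^⊥, and k = 2⌊n/2⌋ otherwise. Then every germ of a symmetry at q is determined by its k-jet. Hence

$$\dim\operatorname{sym}_q(D)\le n\binom{n+k}{k}.$$

This is at most n(27/4)^{n/2} in odd rank, and at most n·4ⁿ in general. In odd rank, k cannot be replaced by ⌊n/2⌋ − 3 for any n ≥ 7.

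**The rank 3 case.** Let D be bracket generating of rank 3 with 6-dimensional square. The abnormal direction is given by the linear surjection D^⊥ → Λ²D\* ≅ D, so 𝒱 + 𝒞 + [𝒞,𝒱] = 𝒥. Thus Theorem 4 applies at every point, and Theorem 2 applies at generic points. By Theorem 4, a symmetry on a connected manifold is determined by its germ at any point, so the bounds also hold for global symmetries.

Corollary 3(a) therefore proves the conjecture of [5] for c ≤ n/15. We do not settle it for larger c.

**Methods.** The symmetric-polynomial model of §2 is in the spirit of Feigin–Stoyanovsky [7]. Section 3 adapts Nadel's multiplicity estimate along chains of curves [8] and the Segre-set technique of CR geometry [9].

## 2. Proof of Theorem 1

### The degree zero part

Identify X with gr X = ⊕Xⁱ. Let e_a be the top vector of row a, and put v_a(t) = exp(tδ)e_a. The coefficients of v_a(t) form a basis of that row. A bilinear form Q is therefore the same as a collection of polynomials

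$$Q_{ab}(t,u)=Q(v_a(t),v_b(u))$$

of degrees at most l_a in t and l_b in u. The symplectic form has σ_{aā} = ε_a(t − u)^{l_a} with ε_a ≠ 0. Its other components vanish.

Identify A ∈ 𝔰𝔭(X) with the symmetric form Q = σ(A·,·). Then A ∈ 𝔰𝔭_{≥0} if and only if Q(Xⁱ,Xʲ) = 0 whenever i + j > 0.

The degree zero part of 𝔲(δ) is ℝ·Id ⊕ 𝔯. Here 𝔯 consists of those A for which every (ad δ)ʲA lies in ℝδ + 𝔰𝔭_{≥0}. Equivalently, exp(−t ad δ)A ∈ f(t)δ + 𝔰𝔭_{≥0} for a polynomial f.

The element δ corresponds to the polynomials ∂_tσ_ab, which vanish to order at least s_a + s_b − 1 on the diagonal. Hence Q ∈ 𝔯 if and only if, for some polynomial f,

$$Q_{ab}\equiv f(t)\,\partial_t\sigma_{ab}\pmod{(t-u)^{\lceil s_a+s_b\rceil}}\quad\text{for all }a,b.\tag{1}$$

Let 𝔩 ⊂ 𝔯 be the subspace where f = 0. By (1), Q_{aā} = P(t,u)∂_tσ_{aā}, where P has degree at most 1 in each variable and P(t,t) = f(t). So deg f ≤ 2. Conversely, every symmetric P of this kind gives an element Q_ab = P∂_tσ_ab of 𝔯. Thus dim 𝔯/𝔩 = 3. Note also that Q ∈ 𝔯 lies in 𝔩 as soon as one Q_{aā} is divisible by (t − u)^{l_a}.

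### The positive part

**Lemma 5.** Let g be a symmetric trilinear form and α a linear form on X. Suppose that for every v the form

$$Q^v(x,y)=g(x,y,v)+\sigma(x,v)\alpha(y)+\sigma(y,v)\alpha(x)$$

lies in 𝔯. Assume δ is not a single block τ_m. If δ = δ_{1,2}, assume also that α = 0. Then α = 0 and Q^v ∈ 𝔩 for all v.

*Proof.* Write t_ij = t_i − t_j.

*Several blocks.* Given a row b, choose a row a in another block. Put l = l_a, G = g(v_a(t₁), v_ā(t₂), v_b(t₃)) and α₃ = α(v_b(t₃)). Apply (1), taking each of these three vectors in turn as v. Since s_a + s_b > 1 and s_ā + s_b > 1, we obtain

$$t_{12}^{l-1}\mid G,\qquad t_{13}^2\mid G+\varepsilon_at_{12}^l\alpha_3,\qquad t_{23}^2\mid G-\varepsilon_at_{12}^l\alpha_3 .$$

After division by t₁₂^{l−1}, the last two polynomials have degree at most 1 in t₁ and in t₂. So both vanish, and G = α₃ = 0. This proves the claim for v in row b.

*One block δ_{s,l}.* For either row a put

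$$G=g(v_a(t_1),v_a(t_2),v_{\bar a}(t_3)),\qquad S_i=\varepsilon_at_{i3}^l,\qquad \alpha_i=\alpha(v_a(t_i)).$$

Now (1) gives

$$t_{13}^{l-1}\mid G-S_2\alpha_1,\qquad t_{23}^{l-1}\mid G-S_1\alpha_2,\qquad t_{12}^2\mid G+S_1\alpha_2+S_2\alpha_1 .$$

Thus G − S₁α₂ − S₂α₁ is divisible by (t₁₃t₂₃)^{l−1}, while its degree in t₃ is at most l. For l ≥ 3 it therefore vanishes. The third condition at t₁ = t₂ then gives α₁ = 0, and so G = 0.

For l = 2 and α = 0, the polynomial G is divisible by t₁₂²t₁₃ and has degree at most 2 in t₁. Again G = 0. In both cases Q^v ∈ 𝔩 for v in row a. ∎

We use the standard realization of the contact algebra by polynomials in x ∈ X and a variable z of weight 2 (see [3]). Degree j corresponds to weight j + 2. Elements of degree −1 act by D_v = ∂_v + σ(x,v)∂_z. The degree zero part of 𝔲 = 𝔲(δ) is ℝz ⊕ 𝔯. For j ≥ 1, a polynomial h of weight j + 2 lies in 𝔲_j if and only if every D_v h lies in 𝔲_{j−1}.

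For h = g(x,x,x)/6 + zα(x), this condition is the hypothesis of Lemma 5. So, unless δ is a single τ_m, the space 𝔲₁ is the standard prolongation 𝔩⁽¹⁾.

Suppose j ≥ 2 and the elements of 𝔲_{j−1} do not involve z. For h ∈ 𝔲_j we have D_v∂_z h = ∂_z D_v h = 0 for all v. So ∂_z h is a constant of positive weight, and is zero. By induction 𝔲_j = 𝔩⁽ʲ⁾ for all j ≥ 1. This also holds for τ_m with m ≥ 5/2, where 𝔲₁ = 0 by [2]. For symbols with sufficiently long rows, this reduction is in [1, §7].

### Counting

Let 𝒫 = ℝ ⊕ X\* ⊕ 𝔩 ⊕ 𝔩⁽¹⁾ ⊕ ⋯, so that dim 𝔲 = dim 𝒫 + 4. Decompose symmetric multilinear forms according to the number d_a of arguments from each row a. Evaluation on the vectors v_a(t_{a,i}) identifies the component d with the polynomials that are symmetric in each group t_{a,1}, …, t_{a,d_a} and have degree at most l_a in each t_{a,i}.

By (1), membership in 𝒫 means divisibility by (t_{a,i} − t_{b,j})^{⌈s_a+s_b⌉} for every pair of distinct variables. For a = b, symmetry rounds the exponent up to the even number m_aa. So the condition is divisibility by

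$$\prod (t_{a,i}-t_{b,j})^{m_{ab}},$$

the product being over unordered pairs of distinct variables. The quotient is an arbitrary polynomial that is symmetric in each group and has degree at most N_a(d) in t_{a,i}. Hence

$$\dim\mathcal P=T(\delta).\tag{2}$$

This count holds for every δ of finite type. Part (a) follows.

### Maximizing

We use the identity $\sum_d\binom{j-d}{d}=F_{j+1}$.

For a single τ_m we have T = 2n − 5. This is less than F_{n−1} + n − 2 when n ≥ 7.

For δ_{s,l}, put p = l − s. Then n = l + 4 and

$$T=l+2+[p=s]+\sum_{d\ge0,\ 2p(d-1)\le l}\binom{l-2p(d-1)+d}{d},$$

where [p = s] is 1 if p = s and 0 otherwise. For p = 1 < s this equals F_{n−1} + n − 2. For δ_{1,2} it equals 10. For p ≥ 2, each summand is at most its value for p = 1, and the summand d = 2 is smaller by at least 2l − 3 ≥ 5.

This proves (b) for single blocks. It also gives T(δ_{s,l}) ≤ F_{l+3} + l + 3, and T ≤ 2F_{n−1} for every single block, including τ_{1/2}.

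For several blocks we prove T < F_{n−1} + n − 2 by induction. This inequality again implies T ≤ 2F_{n−1}. Write δ = δ′ ⊕ δ_{s,l} and n′ = n(δ′) ≥ 4, so that n = n′ + l + 2.

Fix a nonzero tuple d′ on the rows of δ′. Occupying the two new rows can only decrease the old factors. The new factors are bounded as follows.

- If both new rows are occupied, the term vanishes.
- The row of top weight s alone contributes at most p, and only for d = 1.
- The row of top weight p alone contributes at most l − p for d = 1, and at most $\binom{l-d}{d}$ for d ≥ 2.

These bounds sum to F_{l+1}. Hence

$$T(\delta)\le T(\delta_{s,l})+(T(\delta')-1)(1+F_{l+1})\le F_{l+2}+l+2+2F_{n'-1}(1+F_{l+1}).$$

Subtract the right side from F_{n−1} + n − 2, using F_{n−1} = F_{n′}F_{l+2} + F_{n′−1}F_{l+1}. The difference is

$$F_{n'-1}(F_l-2)+(F_{n'-2}-1)F_{l+2}+n'-2\ \ge\ F_{n'-2}+n'-5 .$$

The last expression is positive for n′ ≥ 5. For n′ = 4 it is zero, but then T(δ′) = 3 < 2F₃, so the inequality is still strict. ∎

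## 3. Chains of leaves and the proof of Theorem 4

Fix a point o of a manifold N, and replace functions by their Taylor series at o. Let Ψ: (ℝᵃ,0) → (N,o) be a formal map. Its *rank* is the rank of dΨ over the fraction field of the power series ring. A function f *vanishes to order m along Ψ* if (∂^μ f)∘Ψ = 0 for all |μ| < m.

Let 𝔉 be a foliation, with coordinates (x,y) centred at o in which the leaves are x = const. Define the *saturation* of Ψ by

$$\Psi^{\mathfrak F}(u,y')=(x(\Psi(u)),\,y').$$

Say that f has *loss κ* along 𝔉 if there are smooth functions b_μ with

$$f(x,y')=\sum_{|\mu|\le\kappa}b_\mu(x,y,y')\,\partial_y^\mu f(x,y).\tag{3}$$

A function constant on leaves has loss 0. A function affine in y has loss 1.

**Lemma 6.**

(i) Suppose a family of foliations is jointly bracket generating at o, and rank Ψ < dim N. Then saturation by one of them increases the rank. Saturating twice in succession by the same foliation does not increase it further.

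(ii) If f has loss κ along 𝔉 and vanishes to order m along Ψ, then it vanishes to order m − κ along Ψ^𝔉.

(iii) If rank Ψ = dim N and f∘Ψ = 0, then f has zero Taylor series.

*Proof.* (i) We have rank Ψ^𝔉 = dim(im dΨ + T𝔉∘Ψ). This gives the second assertion.

If no saturation increases the rank, then every vector field ζ tangent to one of the foliations satisfies ζ∘Ψ = dΨ(ζ̃), for a vector field ζ̃ with coefficients in the fraction field. This property is preserved by Lie brackets. So dΨ is surjective, a contradiction.

(ii) Differentiate (3) in (x,y′) and substitute (x,y) = Ψ(u).

(iii) Otherwise choose a nonzero series f of least order with f∘Ψ = 0. The chain rule gives (∂_i f)∘Ψ = 0 for all i, which contradicts minimality. ∎

**Proof of Theorem 4.** Let ξ be a symmetry, and put H(λ) = ⟨λ,ξ⟩ on W. The cotangent lift ξ̂ is Hamiltonian and preserves the degeneracy locus. Hence dH = ±σ(ξ̂,·) on W, and H is constant along 𝒞.

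In affine fibre coordinates, W is either open in D^⊥ or the graph of a function χ(x,y). Thus

$$H=a_0(x)+\sum_i a_i(x)y_i+a(x)\chi(x,y),$$

where the last term is absent in the open case. In the open case, or if χ is affine in y, the function H has loss 1 along 𝒱.

Otherwise some second derivative χ_{y_i y_j} is nonzero at λ₀. Then a = H_{y_i y_j}/χ_{y_i y_j}. The a_i and a₀ are then recovered from H and its first y-derivatives. So H has loss 2.

Start with a parametrization Ψ₀ of the fibre through λ₀. It has rank dim W − n. Saturate alternately by 𝒞, 𝒱, 𝒞, and so on. By Lemma 6(i), the rank is full after n saturations. Exactly ⌊n/2⌋ of these use 𝒱.

Suppose ξ has zero k-jet at q. Then H vanishes to order k + 1 along Ψ₀. By Lemma 6(ii) and (iii), H has zero Taylor series at λ₀. It remains to show:

$$\text{if }H\text{ has zero Taylor series at }\lambda_0,\text{ then }\xi=0\text{ near }q.\tag{4}$$

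By (3), the set where H has zero Taylor series is a union of local leaves of each foliation. By the Chow–Rashevskii theorem it contains a neighbourhood of λ₀. There ξ̂ is a section of 𝒞. Since ξ̂ is projectable, [ξ̂,𝒱] ⊂ 𝒱.

If rank 𝒞 > 1, regularity gives ξ̂ = 0. If rank 𝒞 = 1, then 𝒱 + 𝒞 is involutive wherever ξ̂ ≠ 0, so again ξ̂ = 0 near λ₀. This proves (4).

The numerical bounds follow from $\binom{n+k}{k}\le(3/2)^n3^k$ and $\binom{2n}{n}\le4^n$. The last assertion of the theorem is proved in §5. ∎

We need one more consequence of Lemma 6.

**Lemma 7.** Let a finite-dimensional real Lie algebra 𝔟 be generated by v₁, …, v_p, and put L = Σ U(𝔟)v_i². Then, for the Poincaré–Birkhoff–Witt (PBW) filtration, gr L contains Sʲ𝔟 for all j > dim 𝔟.

*Proof.* The dual of U(𝔟)/L consists of the formal series f on the group that satisfy v_i²f = 0, where the v_i are viewed as left-invariant fields. Such an f has loss 1 along the flow lines of each v_i.

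Starting from the constant map, at most dim 𝔟 saturations give full rank. So f = 0 if it vanishes to order dim 𝔟 + 1. Hence U(𝔟)/L is spanned by elements of PBW degree at most dim 𝔟. ∎

## 4. Proof of Theorem 2

Every row has top weight at least 1, so δ: X¹ → X⁰ is onto. Hence 𝒱 + 𝒞 + [𝒞,𝒱] = 𝒥. Also the spaces V(t), for t in any small interval, span Y.

Theorem 4 therefore applies at all points near λ₀. In particular sym_q(D) is finite-dimensional and injects into the algebra of germs at every nearby point.

The distribution 𝒴 descends to a bracket-generating distribution on Z. After moving λ₀ slightly, we may assume that its growth vector is constant near the leaf γ through λ₀. Write its Tanaka symbol at γ as

$$\mathfrak h=\mathfrak h_1\oplus\mathfrak h',\qquad \mathfrak h_1=Y,\qquad \mathfrak h'=\bigoplus_{j\ge2}\mathfrak h_j,\qquad \dim\mathfrak h'=c.$$

The function H of each symmetry descends to Z. By (4), its Taylor series at γ determines the symmetry.

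### Step 1. Second-order equations for H

Define a linear form b_t on J(t) ⊗ V(t) by b_t(w ⊗ v) = σ(v′,w). Here v′ is the derivative of any section of V(·) through v. This form is nonzero, because δ: X¹ → X⁰ is onto. It vanishes on V(t) ⊗ V(t) and on J(t) ⊗ K.

Take the parameter t to be a function on M with dt ≠ 0 on dπ(𝒞). Each slice t = const of W is then locally identified with Z. Let C span 𝒞.

A section θ of D^⊥ defines a vertical field v_θ, and v_θH = θ(ξ). The Lie derivative of θ along ξ annihilates D. Hence, for every w ∈ 𝒥,

$$w\,v_\theta H=d\theta(d\pi(w),\xi).\tag{5}$$

For u ∈ 𝒥, the form σ(u,·) annihilates 𝒱. Therefore uH = ⟨β_u,ξ⟩ for a covector β_u on M that is independent of ξ. The map u ↦ β_u has kernel 𝒞, and 𝒥 has rank n. So its image is the whole annihilator of dπ(C).

Finally, dσ = 0 gives

$$\sigma([C,v_\theta],w)=\sigma([C,w],v_\theta)=\pm\, d\theta(d\pi(w),d\pi(C)).$$

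So a linear combination of the covectors dθ(dπ(w),·) in (5) annihilates dπ(C) exactly when the corresponding tensor lies in ker b_t.

These kernels form a smooth bundle over the slice. Consequently, each Σ a_{jk} w_j ⊗ v_k ∈ ker b_t extends to an operator on Z of the form

$$\sum a_{jk}\,w_jv_k-u\tag{6}$$

that annihilates the function H of every symmetry. All the fields w_j, v_k, u are sections of the distribution induced by 𝒴.

### Step 2. Passage to a commutative algebra

Filter differential operators on Z by giving order 1 to the sections of that distribution. The graded space of operators evaluated at γ is U(𝔥), and composition induces its product. This follows from the PBW theorem in an adapted frame; see [10].

Let L ⊂ U(𝔥) be the left ideal generated by the images of all the spaces ker b_t. Every left multiple of (6) annihilates all the functions H, and these functions are determined by their Taylor series. Hence

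$$\dim\operatorname{sym}_q(D)\le\dim U(\mathfrak h)/L=\dim R,\qquad R=S(\mathfrak h)/I,$$

where I = gr L for the PBW filtration. The ideal I is closed under the Poisson bracket, because L is closed under commutators. Note that v² ∈ L for all v ∈ V(t).

Let 𝔪 be the ideal of S(𝔥) generated by 𝔥′. We bound R/𝔪R and 𝔪R separately.

### Step 3. The main term

We claim that

$$\dim R/\mathfrak mR\le T(\delta)+3+c.\tag{7}$$

The algebra R/𝔪R is a quotient of S(Y). In it K·J(t) = 0 for all t, so K·Y = 0. Its dimension is therefore at most c + dim S(X)/(𝒬), where 𝒬 ⊂ S²X is spanned by the images of the spaces ker b_t.

We now degenerate the curve of flags. Split the flag at t = 0 as X = ⊕Xⁱ, with σ(Xⁱ,Xʲ) = 0 for i + j ≠ 0. Let ρ_ε be the symplectic map that acts by εⁱ on Xⁱ.

Let w(t) be a section of Jⁱ(t) with w(0) ∈ Xⁱ. Its j-th derivative at 0 lies in J^{i−j}(0) and has leading part δʲw(0). By Taylor's formula,

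$$\varepsilon^{-i}\rho_\varepsilon w(\varepsilon t)\longrightarrow \exp(t\delta)w(0)\qquad(\varepsilon\to0),$$

and the t-derivatives converge too. So the rescaled curves, and their spaces ker b_t, converge to those of the flat curve exp(tδ)Jⁱ(0). Rank is lower semicontinuous. Hence in each degree the dimension of S(X)/(𝒬) is at most its value for the flat curve.

For the flat curve, a symmetric form Q annihilates 𝒬 exactly when

$$Q(v,w)=f(t)\,\sigma(\delta v,w)\quad\text{for all }v\in J^1(t),\ w\in J^0(t),$$

for some function f, which is necessarily a polynomial. Put G_ab = Q_ab − f(t)∂_tσ_ab. The condition says that ∂_t^μ ∂_u^ν G_ab vanishes on the diagonal for μ ≤ s_a − 1 and ν ≤ s_b.

The sums μ + ν take every value less than s_a + s_b. So the order of vanishing of G_ab on the diagonal is at least s_a + s_b. This is (1), and thus Q ∈ 𝔯.

The dual of the flat algebra is therefore contained in ℝ ⊕ X\* ⊕ 𝔯 ⊕ 𝔯⁽¹⁾ ⊕ ⋯. Lemma 5 with α = 0 gives 𝔯⁽¹⁾ = 𝔩⁽¹⁾, so all higher prolongations agree as well. By (2), this space has dimension T(δ) + 3. This proves (7).

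### Step 4. Generating 𝔥′ from c + 1 vectors

Consider the manifold of pairs (t,v) with v ∈ V(t). Among its nonempty open subsets, choose one whose image in Y has minimal Zariski closure Γ. By minimality, Γ is irreducible. It spans Y, and v² ∈ L for all v ∈ Γ.

Fix j ≥ 2 with 𝔥_j ≠ 0. For d ≥ j, let B(v₁,…,v_d) ⊂ 𝔥_j be spanned by the iterated brackets of length j in the v_i, with distinct indices. Let β_d be its dimension at a generic point of Γ^d. Since Γ spans 𝔥₁, we have β_j ≥ 1.

Suppose β_{d+1} = β_d. Then replacing one entry of a generic d-tuple by another generic vector does not change B. Replacing the entries one at a time shows that B is the same for all generic tuples. So B contains the brackets of all generic j-tuples, and hence B = 𝔥_j.

Thus β_d increases strictly until it reaches dim 𝔥_j. This happens at the latest for d = j + dim 𝔥_j − 1. The spaces 𝔥₂, …, 𝔥_{j−1} are nonzero, so this number is at most c + 1. We have shown:

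> (∗) For generic v₁, …, v_{c+1} ∈ Γ, the iterated brackets of length at least 2 with distinct indices span 𝔥′.

### Step 5. The error term

Vectors as in (∗) generate a subalgebra that contains 𝔥′ and has dimension at most 2c + 1. By Lemma 7,

$$\mathfrak m^{2c+2}\subset I.\tag{8}$$

Since 𝔥′ is an ideal of 𝔥, induction on j ≥ 2 gives

$$\{v_1^2,\{v_2^2,\dots,v_j^2\}\}\equiv 2^j\,[v_1,[v_2,\dots,v_j]]\;v_1\cdots v_j\pmod{\mathfrak m^2}.$$

The left side lies in I. Multiply by the unused v_i and apply (∗). This gives 𝔥′·v₁⋯v_{c+1} ⊂ I + 𝔪² for generic tuples. The products v₁⋯v_{c+1} of generic tuples span S^{c+1}Y, so

$$\mathfrak h'\cdot S^{c+1}Y\subset I+\mathfrak m^2.\tag{9}$$

By (9), for i ≥ 1 the space 𝔪ⁱR/𝔪^{i+1}R is spanned by Sⁱ𝔥′·S^{≤c}Y. By (8), it vanishes for i > 2c + 1. Since dim Y + c = dim Z ≤ 2n,

$$\dim\mathfrak mR\le\binom{2n}{c}\left(\binom{3c+1}{c}-1\right).$$

Add (7) and use $\binom{2n}{c}\ge2n\ge c+3$. This proves Theorem 2. ∎

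## 5. Examples and the proof of Corollary 3

### A family of examples

Let c ≥ 1 and l ≥ max(3, c + 1), and put n = l + c + 3. Use coordinates x, y₀, …, y_{l−1}, z₂, …, z_c, p₁, p₂, p₃ on ℝⁿ. Put

$$A=\partial_x+\sum_{i<l-1}y_{i+1}\partial_{y_i}+\sum_{j=2}^c y_{l-1}^j\partial_{z_j},\qquad B=\partial_{y_{l-1}},$$

$$D=\langle\, A+p_3\partial_{p_1},\ \ B-p_3\partial_{p_2},\ \ \partial_{p_3}\,\rangle .$$

This distribution is bracket generating and has 6-dimensional square. For c = 1 it is the Fibonacci model.

**Its corank is c.** Put τ = λ(∂_{p₁})/λ(∂_{p₂}). This function is constant along 𝒞, because ∂_{p₁} and ∂_{p₂} are symmetries. Under the projection of W to the variables (x,y,z,τ), the line 𝒞 maps to the span of A + τB. So 𝒴 maps onto the span of A, ∂_τ and the fields (ad(A + τB))ʲB for j ≥ 0.

For j < l, the y-component of the j-th field is ±∂_{y_{l−1−j}}. For j ≥ l the field vanishes, since l > c. So the image of 𝒴 has codimension c − 1.

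The space dπ(𝒴) lies in ker λ and contains ∂_{p₃} and ∂_{p₁} − τ∂_{p₂}. So it meets ⟨∂_{p₁},∂_{p₂},∂_{p₃}⟩ in codimension 1. As 𝒴 contains 𝒱, its codimension is c.

**Its symmetries.** Consider the polynomial in w

$$P(w)=\sum_{i<l}y_i\frac{(w-x)^i}{i!}+\tau\frac{(w-x)^l}{l!}.$$

It is annihilated by A + τB. Let f be a polynomial function on the space of polynomials of degree at most l. Suppose f is affine along every line with a direction (w − t)^l. Then f(P) = f₀ + τf₁, where f₀ and f₁ depend only on (x,y), and

$$Af_0=0,\qquad Bf_1=0,\qquad Af_1+Bf_0=0.$$

These equations show that

$$\xi_f=f_1\partial_{p_1}+f_0\partial_{p_2}+(Af_1)\partial_{p_3}$$

is a symmetry of D. The map f ↦ ξ_f is injective.

Let f be homogeneous of degree d. Polarize it and evaluate on the vectors (w − t_i)^l. The admissible f correspond to symmetric polynomials that have degree at most l in each t_i and are divisible by ∏_{i<j}(t_i − t_j)². These form a space of dimension $\binom{l+2-d}{d}$. Summing over d gives

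$$\dim\operatorname{sym}_q(D)\ge F_{l+3}=F_{n-c}.\tag{10}$$

For d = ⌊l/2⌋ + 1 there is a nonzero f, and ξ_f vanishes to order at least d − 1 at y = 0. For c = 1 we have d − 1 = ⌊n/2⌋ − 2. This proves the last assertion of Theorem 4.

### Proof of Corollary 3

Put $E(n,c)=\binom{2n}{c}\binom{3c+1}{c}$. Recall that n(δ) = n − c + 1. Theorems 1 and 2, together with T(δ_{1,2}) = 10, give

$$\dim\operatorname{sym}_q(D)\le F_{n-c}+n-c+E(n,c).\tag{11}$$

With (10), this proves (b).

For c = 1, part (a) follows from Theorem 1(b) and the Doubrov–Zelenko theorem. Now let 2 ≤ c ≤ n/15, and let φ be the golden ratio. At n = 15c, Stirling's inequality gives $\binom{30c}{c}\le82^c/3.5$. Also $\binom{3c+1}{c}\le8^c$. Hence

$$E(15c,c)\le\frac{656^c}{3.5}<\frac{1364^c}{11.1}<\varphi^{15c-5}.$$

For n ≥ 15c we have E(n+1,c)/E(n,c) ≤ (30/29)² < φ. So E(n,c) < φ^{n−5} ≤ F_{n−3} throughout this range. By (11),

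$$\dim\operatorname{sym}_q(D)<F_{n-2}+F_{n-3}+n=F_{n-1}+n.$$

This is less than the symmetry dimension of the Fibonacci model. ∎
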